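\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Colouring random regular graphs and random lifts]{The chromatic number of random regular graphs and random lifts via the Potts model on a Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 3$ we prove that the random $d$-regular graph, and the random lift of any fixed graph of maximum degree at most $d$, are $k$-colourable with high probability whenever
$(k-1)^{2d-2}<(k^2-3k+3)^d$.
This determines the chromatic number of random regular graphs and of random lifts of complete graphs, apart from at most two explicit degrees for each $k$. In particular it equals $4$ for $d=8$ and $5$ for $d=12,13$. Random lifts of $K_5$ have chromatic number $3$, which answers a question of Amit, Linial and Matou\v{s}ek.

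The proof reduces the second moment problem over doubly stochastic matrices, without loss, to the translation-invariant boundary laws of a ferromagnetic Potts model on a tree. Our condition is the exact range of the unweighted second moment method.
\end{abstract}
\maketitle

\section{Introduction}

It is known that for fixed $d$ the chromatic number of the random $d$-regular graph is concentrated on two consecutive integers \cite{KPW}. The same is true for random lifts of the complete graph $K_{d+1}$ \cite{NP}. These works decide between the two values for about half of the degrees. They leave open many small cases, among them the $8$-regular graph and the lifts of $K_5$. Whether the chromatic number of a random lift of $K_5$ is concentrated on one value was asked by Amit, Linial and Matou\v{s}ek \cite{ALM}.

In this paper we answer that question, and we decide between the two values for all degrees outside an explicit sparse set. The obstacle has been a non-convex optimization problem over doubly stochastic $k\times k$ matrices. Achlioptas and Naor \cite{AN} bounded it by dropping the column constraints, which costs about $\ln k$ degrees for each $k$. We find the exact range of degrees in which its regular-graph version is maximized at the uniform matrix.

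Building on \cite{AN} and \cite{AM}, Kemkes, P\'erez-Gim\'enez and Wormald \cite{KPW} proved $k$-colourability of random regular graphs for $d<2(k-1)\ln(k-1)$. Nir and P\'erez-Gim\'enez \cite{NP} treated lifts of regular graphs under the slightly weaker condition
$$d<\ell_k=\frac{2(k-1)^3}{k(k-2)}\ln(k-1),$$
which also comes from \cite{AN}. For $k$ above an unspecified constant, Coja-Oghlan, Efthymiou and Hetterich \cite{CEH}, following \cite{CV}, reached $d\leq(2k-1)\ln k-2\ln2-o(1)$ for regular graphs. The regular graphs of degree $4$ and $6$ were settled by Shi and Wormald \cite{SW4,SW}, and \cite{Di} has a conditional result for degree $5$. Farzad and Theis \cite{FT} showed that random lifts of $K_5$ minus an edge are $3$-colourable.

Our main result is Theorem \ref{main}, and the proof goes as follows. One application of the Cauchy--Schwarz inequality splits the matrix problem into separate problems for its rows and columns (Theorem \ref{ent}). The maximizers of each of these are translation-invariant boundary laws of a ferromagnetic Potts model. Here we use the key observation of K\"ulske, Rozikov and Khakimov \cite{KRK}: all coordinates of such a law solve one scalar equation, so they take at most two values. This leaves a problem in one variable, which can be solved in closed form (Proposition \ref{key}). Small subgraph conditioning then gives colourability with high probability.

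Several ingredients are known. The mean-field form of the two-value argument is in \cite{AN}. Proposition \ref{key} is a version, for real degree, of the known location of the Potts transition \cite{DMSS,GSVY}. Operator norms were brought into second moment calculations in \cite{GSV}, and entropy inequalities for couplings in \cite{BBS}. A one-dimensional second moment problem appears in \cite{DMO} for a variant of colouring with random permutations on the edges. Our treatment of short cycles follows \cite{KPW,GJR,NP}. The new step is Theorem \ref{ent}.
\bigskip

{\it Random graphs.} We write $G_{n,d}$ for a uniformly random simple $d$-regular graph on $n$ vertices, with $dn$ even. Let $H=(V,L)$ be a fixed finite simple graph. Its {\it random lift} $H_n$ has a fibre of $n$ vertices over each $v\in V$. The fibres over the ends of each edge of $H$ are joined by a uniformly random perfect matching, independently for different edges. An event holds {\it w.h.p.} if its probability tends to $1$ as $n\to\infty$.

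{\it Colours.} Let $k\geq3$, $\Phi=\{1,\dots,k\}$ and $\cE=\{(i,i')\in\Phi^2: i\neq i'\}$. On any finite set, $\langle f\rangle$ is the average of $f$ and $\|f\|_s=\langle|f|^s\rangle^{1/s}$. For a probability distribution $F$ on a finite set, $D(F)$ is its relative entropy with respect to the uniform distribution. Mutual information is denoted by $I$. The transition operator of a proper colouring is
$$(Bf)_i=\frac1{k-1}\sum_{j\neq i}f_j,\qquad f\in\mathbb R^\Phi .$$
It is symmetric, fixes constants, and multiplies functions of mean zero by $-1/(k-1)$.

{\it The Potts model.} Consider the $k$-state Potts model on the Cayley tree of order $b$, with weight $\theta$ for each monochromatic edge. Its translation-invariant boundary laws are the positive solutions of
\begin{equation}\label{bl}
f_i=\mathrm{const}\cdot\Big((\theta-1)f_i+\sum_{j\in\Phi}f_j\Big)^{b},\qquad i\in\Phi .
\end{equation}
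The operator $B^2$ is the transition operator of the ferromagnetic model with $\theta=(k-1)/(k-2)$.

\section{Results}

Put
$$d_k=\frac{2\ln(k-1)}{\ln\dfrac{(k-1)^2}{k^2-3k+3}},\qquad\qquad u_k=\frac{2\ln k}{\ln\dfrac{k}{k-1}} .$$
Thus $d<d_k$ means $(k-1)^{2d-2}<(k^2-3k+3)^d$, and $u_k$ is the first moment bound.

\begin{thm}\label{main}
Let $k\geq3$ and $3\leq d<d_k$ be integers. Then the following statements hold.
\begin{itemize}
\item[1.] $G_{n,d}$ is $k$-colourable w.h.p.
\item[2.] If $H$ has maximum degree at most $d$, then $H_n$ is $k$-colourable w.h.p.
\end{itemize}
\end{thm}

\begin{cor}\label{c1}
Let $d\geq3$, and let $G$ be either $G_{n,d}$ or the random lift of $K_{d+1}$. Let $k\geq 3$ be the least integer with $d\leq u_k$.
\begin{itemize}
\item[1.] If $d<d_k$, then $\chi(G)=k$ w.h.p.
\item[2.] Otherwise $\chi(G)\in\{k,k+1\}$ w.h.p. For each $k$ this case contains at most two degrees, because $u_k-d_k<2$.
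\end{itemize}
\end{cor}

The first values are given below. The last column lists the degrees beyond $\ell_k$. To our knowledge all of them are new, except $d=4$ for $G_{n,d}$.
$$\begin{array}{c|c|c|c|c|c}
k&\ell_k&d_k&u_k&\chi=k\ \text{for } d=&\text{beyond }\ell_k\\ \hline
3&3.70&4.82&5.42&3,4&4\\
4&7.42&8.74&9.64&6,7,8&8\\
5&11.83&13.35&14.43&10,\dots,13&12,13\\
6&16.76&18.46&19.65&15,\dots,18&17,18\\
7&22.12&23.96&25.25&20,\dots,23&23\\
8&27.81&29.79&31.15&26,\dots,29&28,29\\
9&33.80&35.90&37.31&32,\dots,35&34,35\\
10&40.04&42.26&43.71&38,\dots,42&41,42
\end{array}$$

\begin{cor}\label{c2}
If $H$ is not bipartite and has maximum degree at most $4$, then $\chi(H_n)=3$ w.h.p. In particular this holds for $H=K_5$.
\end{cor}

\begin{rk}
We do not decide the degrees in part 2 of Corollary \ref{c1}, which begin with $5,9,14,19$. Better bounds for non-colourability of $G_{n,d}$ are in \cite{CEH,ACG}. As $k\to\infty$ we have $d_k=(2k-1)\ln k-2+o(1)$. So for $G_{n,d}$ and sufficiently large $k$, the bound of \cite{CEH} exceeds ours by about $0.61$. That result covers no specified value of $k$ and does not treat lifts. For lifts, Theorem \ref{main} improves the bound $\ell_k$ for every $k$, by $(1+o(1))\ln k$, and $H$ need not be regular.
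\end{rk}

The number $d_k$ comes from the following sharp inequality.

\begin{thm}\label{ent}
Let $(\sigma,\sigma')$ and $(\tau,\tau')$ be random variables on one probability space, each uniformly distributed on $\cE$. Then
\begin{equation}\label{ineq}
I(\sigma,\sigma';\tau,\tau')\geq\Big(1-\frac1{d_k}\Big)\big(I(\sigma;\tau)+I(\sigma';\tau')\big).
\end{equation}
There is a coupling for which both sides are equal and positive.
\end{thm}

The case of equality shows that our second moment calculation fails for every $d>d_k$, see Remark \ref{sharp}.

\section{Proofs}

Throughout we write
$$r=k-1,\qquad c=r^2-r+1,\qquad t=r^{-2},\qquad p=\frac{2\ln r}{\ln c}.$$
Since $r<c<r^2$, we have $1<p<2$. Moreover $1/p=1-1/d_k$.

The next proposition is where the Potts model enters.

\begin{pro}\label{key}
For every $f\geq0$ on $\Phi$ we have $\|Bf\|_2\leq\|f\|_p$. Equality holds for $f=(c,1,\dots,1)$.
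\end{pro}

\begin{proof}
We have $\|Bf\|_2^2=(1-t)\langle f\rangle^2+t\langle f^2\rangle$. Let $f$ maximize this form subject to $f\geq0$ and $\|f\|_p=1$, and let $\lambda$ be the maximum. Raising a zero coordinate by $\varepsilon$ would increase the form by order $\varepsilon$ and the norm by only $O(\varepsilon^p)$. Hence $f>0$, and
\begin{equation}\label{lag}
(B^2f)_i=(1-t)\langle f\rangle+tf_i=\lambda f_i^{p-1},\qquad i\in\Phi .
\end{equation}
This is (\ref{bl}) with $\theta=(k-1)/(k-2)$ and the real order $b=d_k-1$. As in \cite{KRK}, all $f_i$ solve the same scalar equation. It equates an affine function with a strictly concave one, so $f$ takes at most two values.

Suppose that $f$ takes two values, and let $y$ be the larger. By strict concavity $\lambda(p-1)y^{p-2}$ is smaller than the slope $t$ of the chord. If $f_1=f_2=y$, then $h=(1,-1,0,\dots,0)$ gives
$$\|B(f+\varepsilon h)\|_2^2-\lambda\|f+\varepsilon h\|_p^2=\varepsilon^2\langle h^2\rangle\big(t-\lambda(p-1)y^{p-2}\big)+o(\varepsilon^2)>0$$
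for small $\varepsilon$, a contradiction. So the larger value occurs only once, and it remains to consider $f=(z,1,\dots,1)$ with $z>0$.

For this vector
$$\|Bf\|_2^2=\frac{z^2+2(r-1)z+c}{kr},\qquad \|f\|_p^2=\Big(\frac{z^p+r}{k}\Big)^{2/p}.$$
Put $z=\sqrt c\,e^{s}$ and $\beta=(r-1)/\sqrt c$. Since $c^{p/2}=r$, we get
$$g(s):=\frac{\|Bf\|_2^2}{\|f\|_p^2}=\mathrm{const}\cdot\frac{\cosh s+\beta}{(\cosh(ps/2))^{2/p}} .$$
At $z=1$ both squared norms equal $1$ and have $z$-derivative $2/k$. Thus $g=1$ and $g'=0$ at $s=-s_0$, where $s_0=\frac12\ln c$. The function $g$ is even, so the same holds at $s_0$, which corresponds to $z=c$.

For $s>0$ the derivative $g'(s)$ has the sign of
$$\frac{\sinh((1-p/2)s)}{\sinh(ps/2)}-\beta .$$
This expression is strictly decreasing, because $0<1-p/2<p/2$ and $x\coth x$ increases on $(0,\infty)$. Hence $g$ increases on $(0,s_0)$ and decreases on $(s_0,\infty)$. Therefore $g\leq1$.
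\end{proof}

Expanding Proposition \ref{key} to second order at $f=1$ gives $t\leq p-1=1/(d_k-1)$. Consequently
\begin{equation}\label{ks}
(d-1)t<1\qquad\text{if } d<d_k .
\end{equation}

For a matrix $F=(F_{(i,i'),(j,j')})$ indexed by $\cE\times\cE$, define two $k\times k$ matrices by
$$F_1(i,j)=\sum_{i',j'}F_{(i,i'),(j,j')},\qquad F_2(i',j')=\sum_{i,j}F_{(i,i'),(j,j')}.$$

\begin{proof}[Proof of Theorem \ref{ent}]
Let $F$ be the joint law of $(\sigma,\sigma')$ and $(\tau,\tau')$. The margins of $F$, $F_1$ and $F_2$ are uniform, so (\ref{ineq}) reads
\begin{equation}\label{ineq2}
D(F_1)+D(F_2)\leq p\,D(F).
\end{equation}
Put $x=(k^2F_1)^{1/p}$ and $y=(k^2F_2)^{1/p}$, entry by entry. Every row and every column of $x$ and $y$ has $p$-norm $1$. Let $B_1$ and $B_2$ denote $B$ acting on the first and on the second variable. By Jensen's inequality
\begin{align*}
\frac{D(F_1)+D(F_2)}p-D(F)&=\sum F_{(i,i'),(j,j')}\ln\frac{x(i,j)\,y(i',j')}{(kr)^2F_{(i,i'),(j,j')}}\\
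&\leq\ln\sum_{i\neq i',\,j\neq j'}\frac{x(i,j)\,y(i',j')}{(kr)^2}=\ln\langle x\cdot B_1B_2y\rangle .
\end{align*}
Since $B_1$ is symmetric,
$$\langle x\cdot B_1B_2y\rangle=\langle B_1x\cdot B_2y\rangle\leq\|B_1x\|_2\,\|B_2y\|_2 .$$
Proposition \ref{key}, applied to each column of $x$, gives
$$\|B_1x\|_2^2=\frac1k\sum_j\|Bx(\cdot,j)\|_2^2\leq1 .$$
Applied to each row of $y$, it gives $\|B_2y\|_2\leq1$. This proves (\ref{ineq2}).

For equality, let $x$ be proportional to the matrix with $c$ on the diagonal and $1$ elsewhere, scaled so that its rows have $p$-norm $1$. The matrix $x-\langle x\rangle$ has zero row and column sums. Hence $B_1B_2x=B_2^2x$, and this equals $x^{p-1}$ by (\ref{lag}) with $\lambda=1$. It follows that
\begin{equation}\label{ext}
F_{(i,i'),(j,j')}=\frac{x(i,j)\,x(i',j')}{(kr)^2}
\end{equation}
is a probability distribution with $F_1=F_2=x^p/k^2$. Its margins are uniform, because it is invariant under permutations of the colours. Finally $D(F)=\frac2pD(F_1)>0$.
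\end{proof}

We next collect some facts about random tables. Let $S$ be a set of size $s$. Let $a=(a_e)_{e\in S}$ be integers with sum $m$ and $a_e=m/s+O(1)$. Choose two independent uniformly random maps $\{1,\dots,m\}\to S$, each taking every value $e$ exactly $a_e$ times. Their {\it overlap} $T$ counts the arguments with each pair of values. It has row and column sums $a$, and its law is
$$P_a(T)=\frac{\prod_e (a_e!)^2}{m!\prod_{e,e'}T_{e,e'}!}.$$
The possible overlaps lie in a coset of the lattice $\Lambda_S$ of integer matrices with zero row and column sums, which has rank $(s-1)^2$. Let $\bar T$ be the matrix with all entries $m/s^2$, and let $|\cdot|$ be the Euclidean norm. Stirling's formula gives, uniformly in $T$:
\begin{itemize}
\item[(a)] $P_a(T)=m^{O(1)}e^{-mD(T/m)}$ for all possible $T$;
\item[(b)] $P_a(T)=\Theta(m^{-(s-1)^2/2})\,e^{-mD(T/m)}$ if all entries of $T$ are at least $m/(2s^2)$;
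\item[(c)] $P_a(T)\sim C_s\,m^{-(s-1)^2/2}\exp\big(-s^2|T-\bar T|^2/(2m)\big)$ if $|T-\bar T|=O(\sqrt m)$.
\end{itemize}
By Pinsker's inequality, $D(T/m)\geq|T-\bar T|^2/(2m^2)$.

Fix functions $\phi_1,\dots,\phi_r$ on $\Phi$ with $\langle\phi_\alpha\rangle=0$ and $\langle\phi_\alpha\phi_{\alpha'}\rangle=\mathbf 1(\alpha=\alpha')$. For a $k\times k$ matrix $R$ with total sum $m$ put
$$\xi_{\alpha\beta}(R)=m^{-1/2}\sum_{i,j}\phi_\alpha(i)\phi_\beta(j)R_{ij},\qquad 1\leq\alpha,\beta\leq r .$$
By (c) with $S=\Phi$, the vector $\xi(R)$ satisfies a local limit theorem under $P_a$, with standard Gaussian limit in $\mathbb R^{r^2}$.

\begin{lemma}\label{llt}
Let $N=(N_{ii'})_{(i,i')\in\cE}$ have sum $m$ and entries $m/(kr)+O(1)$, and let $T$ have law $P_N$. Let $Q$ be the law of $(T_1,T_2)$ and $Q^+$ the law of $T_1+T_2$.
\begin{itemize}
\item[1.] The map $T\mapsto(T_1,T_2)$ sends $\Lambda_\cE$ onto $\Lambda_\Phi\times\Lambda_\Phi$.
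\item[2.] Suppose $\sum_jN_{ij}=\sum_jN_{ji}=a_i$. For $R,R'$ with margins $a$ and bounded $\xi$, uniformly as $m\to\infty$,
$$\frac{Q(R,R')}{P_a(R)P_a(R')}\sim\prod_{\alpha,\beta}M\big(\xi_{\alpha\beta}(R),\xi_{\alpha\beta}(R')\big),$$
where
$$M(x,y)=\frac1{\sqrt{1-t^2}}\exp\frac{2txy-t^2x^2-t^2y^2}{2(1-t^2)} .$$
\item[3.] Put $a'_i=\sum_j(N_{ij}+N_{ji})$. For $R$ with margins $a'$ and bounded $\xi$, uniformly as $m\to\infty$,
$$\frac{Q^+(R)}{P_{a'}(R)}\sim\prod_{\alpha,\beta}\frac1{\sqrt{1+t}}\exp\frac{t\,\xi_{\alpha\beta}(R)^2}{2(1+t)} .$$
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $\mathbf e$ denote unit vectors. The matrices $(\mathbf e_i-\mathbf e_{i'})\otimes(\mathbf e_j-\mathbf e_{j'})$ generate $\Lambda_\Phi$. As $k\geq3$, we can choose $l\notin\{i,i'\}$ and $l'\notin\{j,j'\}$. Then
$$T=(\mathbf e_{(i,l)}-\mathbf e_{(i',l)})\otimes(\mathbf e_{(j,l')}-\mathbf e_{(j',l')})$$
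has $T_1$ equal to the given generator and $T_2=0$. The second factor is treated in the same way.

2. By part 1, the integer tables over each pair $(R,R')$ form a coset of one fixed lattice, the kernel of the map. Sum (c) over this coset, using (a) and (b) to discard the tables far from $\bar T$. The result is a Riemann sum for the image of the Gaussian density in (c). So $Q$ satisfies a local limit theorem on the same lattice as $P_a\otimes P_a$. The quotient of the two laws is therefore asymptotic to the quotient of the limiting densities.

For functions $g,h,g',h'$ of mean zero on $\cE$, the limiting covariance of the sum $m^{-1/2}\sum g(e)h(e')T_{e,e'}$ and the corresponding sum for $g',h'$ is $\langle gg'\rangle\langle hh'\rangle$. Hence $\xi(T_1)$ and $\xi(T_2)$ are standard Gaussian in the limit. The limiting covariance of $\xi_{\alpha\beta}(T_1)$ and $\xi_{\alpha'\beta'}(T_2)$ is
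$$\langle\phi_\alpha\cdot B\phi_{\alpha'}\rangle\langle\phi_\beta\cdot B\phi_{\beta'}\rangle=t\,\mathbf 1(\alpha=\alpha',\beta=\beta').$$
Finally, $M$ is the density of a standard Gaussian pair with correlation $t$, relative to an independent pair.

3. The map $T\mapsto T_1+T_2$ is onto $\Lambda_\Phi$, so the same argument applies. The coordinates of $\xi(T_1+T_2)=(\xi(T_1)+\xi(T_2))/\sqrt2$ are independent in the limit, with variance $1+t$.
\end{proof}

We use the small subgraph conditioning theorem in the following form. Here $(x)_j$ is the falling factorial.

\begin{lemma}[{\cite{Ja}, \cite[Theorem 4.1]{Wo}}]\label{ssc}
Let $\mu_\ell>0$ and $\delta_\ell\geq-1$ satisfy $\sum_\ell\mu_\ell\delta_\ell^2<\infty$. For each $n$ let $Y\geq0$ and $X_\ell$ be integer random variables with $\E Y>0$. Assume that, as $n\to\infty$,
\begin{itemize}
\item[(i)] the $X_\ell$ converge jointly to independent Poisson variables with means $\mu_\ell$;
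\item[(ii)] $\E\big[Y\prod_\ell(X_\ell)_{j_\ell}\big]/\E Y\to\prod_\ell(\mu_\ell(1+\delta_\ell))^{j_\ell}$ for every finite sequence $(j_\ell)$;
\item[(iii)] $\E Y^2/(\E Y)^2\leq\exp\big(\sum_\ell\mu_\ell\delta_\ell^2\big)+o(1)$.
\end{itemize}
Then $Y>0$ w.h.p., conditionally on $X_\ell=0$ for all $\ell$ with $\delta_\ell=-1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We prove both statements together.

{\bf Step 1.} We first define the random variable. In the regular case we use the pairing model with directed edges. There are $n$ cells of $d$ points each, and the $dn$ points are assigned by a uniformly random bijection to the ends of $m=dn/2$ directed edges. Conditionally on being simple, the underlying undirected multigraph is $G_{n,d}$.

In the case of lifts put $m=n$ and fix an orientation of $H$. We may assume that $H$ contains a cycle and has no isolated vertices.

Choose integers $a_i=n/k+O(1)$ with sum $n$, and $N_{ij}=m/(kr)+O(1)$, $(i,j)\in\cE$, with sum $m$, such that
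$$\sum_j(N_{ij}+N_{ji})=da_i\ \ \text{(regular case)},\qquad\sum_jN_{ij}=\sum_jN_{ji}=a_i\ \ \text{(lifts)}.$$
To see that this is possible, write $n=n_0+n_1$ with $2kr\mid n_0$ and $2\leq n_1\leq2kr+1$. Take exactly equal counts for $n_0$, and add the counts of a properly $3$-coloured directed multigraph on $n_1$ vertices. For lifts use a directed cycle. In the regular case use a cycle with edges of multiplicity $d/2$ if $d$ is even, and a matching with edges of multiplicity $d$ if $d$ is odd.

Let $Y$ be the number of proper colourings with $a_i$ vertices of colour $i$ and $N_{ij}$ edges directed from colour $i$ to colour $j$. For lifts we impose these counts in every fibre and over every edge of $H$. Then $\E Y>0$ for large $n$.

{\bf Step 2.} Now we write down the second moment. Consider one matching of the lift, and colourings of its two fibres with counts $a$. Let $q$ be the probability that a given colouring has edge counts $N$. Let $q_2(R,R')$ be the probability that two given colourings, with overlaps $R$ and $R'$ in the two fibres, both have edge counts $N$.

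By symmetry we may instead fix the matching and choose the two colourings independently at random. Given that both have edge counts $N$, they are independent uniform maps from the edges to $\cE$ with counts $N$. Bayes' formula gives
$$Q(R,R')=P_a(R)P_a(R')\,q_2(R,R')/q^2 .$$
The matchings are independent, so
\begin{equation}\label{m2l}
\frac{\E Y^2}{(\E Y)^2}=\sum_{(R_v)}\ \prod_{v\in V}P_a(R_v)\prod_{vw\in L}\frac{Q(R_v,R_w)}{P_a(R_v)P_a(R_w)} .
\end{equation}
In the regular case, two colourings with overlap $R$ induce colourings of the $dn$ points with overlap $dR$. The same argument gives
\begin{equation}\label{m2r}
\frac{\E Y^2}{(\E Y)^2}=\sum_RP_a(R)\,\frac{Q^+(dR)}{P_{da}(dR)} .
\end{equation}

{\bf Step 3.} In this step we show that only bounded values of $\xi$ matter. Expand $Q^+$ and $Q$ as sums of $P_N$. Then (\ref{m2r}) becomes a sum over one table $T=mF$, and (\ref{m2l}) a sum over families of tables $T^{vw}=mF^{vw}$, $vw\in L$. By (a), each term equals $n^{O(1)}e^{n\Psi}$. In the regular case
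$$\Psi=(d-1)\,D\Big(\frac{F_1+F_2}2\Big)-\frac d2D(F),$$
and for lifts
$$\Psi=\sum_{vw\in L}\Big[\Big(1-\frac1{\deg v}\Big)D(F^{vw}_1)+\Big(1-\frac1{\deg w}\Big)D(F^{vw}_2)-D(F^{vw})\Big].$$
Put $\gamma=1-p(1-1/d)$, which is positive because $d<d_k$. Let $\varrho$ be the Euclidean distance from $F$, or from the family $(F^{vw})$, to the uniform one. Suppose that the margins are exactly uniform. Then (\ref{ineq2}) and the convexity of $D$ give $\Psi\leq-\frac d2\gamma D(F)$ in the regular case, and $\Psi\leq-\gamma\sum_{vw}D(F^{vw})$ for lifts. In both cases
\begin{equation}\label{neg}
\Psi\leq-\gamma\varrho^2/2 .
\end{equation}

The actual margins are uniform up to $O(1/n)$. Fix a small $\varepsilon>0$. By (\ref{neg}), continuity and compactness, the terms with $\varrho\geq\varepsilon$ have sum $e^{-\Omega(n)}$.

If $\varrho<\varepsilon$, we can make the margins exactly uniform by changing the entries by $O(1/n)$. As $\Psi$ is smooth in this region, $n\Psi$ changes by $O(1)$. So by (b) each such term is $O(n^{-\nu/2})e^{-\gamma n\varrho^2/2}$. Here $\nu=(kr-1)^2$ in the regular case, and for lifts
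$$\nu=|L|(kr-1)^2-r^2\sum_{v\in V}(\deg v-1).$$
The summation variables lie in a coset of a fixed lattice of rank $\nu$. For lifts this follows from part 1 of Lemma \ref{llt}, since the only further condition is that the $\deg v$ edges at each $v$ induce the same overlap $R_v$.

Hence the terms with $\varrho>K/\sqrt n$ have a sum which tends to $0$ as $K\to\infty$, uniformly in large $n$. The same is then true for the terms of (\ref{m2l}) and (\ref{m2r}) in which some $|\xi(R_v)|$, or $|\xi(R)|$, exceeds $K$. The bound also shows that both sums are $O(1)$.

{\bf Step 4.} We compute the limits. Let $g$ and $g_v$, $v\in V$, be independent standard Gaussian variables. Note that $\xi(dR)=\sqrt d\,\xi(R)$. By Step 3 and Lemma \ref{llt}, the sum (\ref{m2r}) converges to
\begin{equation}\label{limr}
\Big(\E\,\frac1{\sqrt{1+t}}\exp\frac{dt\,g^2}{2(1+t)}\Big)^{r^2}=\big(1-(d-1)t\big)^{-r^2/2}.
\end{equation}
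In the same way (\ref{m2l}) converges to $\big(\E\prod_{vw\in L}M(g_v,g_w)\big)^{r^2}$, which is finite by Step 3. Let $A$ be the adjacency matrix of $H$, $\Delta$ the diagonal matrix of degrees, and $W$ the non-backtracking matrix on directed edges. Gaussian integration shows that this limit is
\begin{equation}\label{liml}
\Big[(1-t^2)^{|L|-|V|}\det\big(\mathrm{Id}-tA+t^2(\Delta-\mathrm{Id})\big)\Big]^{-r^2/2}=\det(\mathrm{Id}-tW)^{-r^2/2}.
\end{equation}
The last equality is the Ihara--Bass formula \cite{Ba}.

{\bf Step 5.} It remains to account for short cycles. Let $X_\ell$ be the number of cycles of length $\ell$, with directions ignored. Put $\mu_\ell=(d-1)^\ell/(2\ell)$ in the regular case and $\mu_\ell=\tr W^\ell/(2\ell)$ for lifts. For lifts we omit the indices with $\mu_\ell=0$, such as $\ell=1,2$, because then $X_\ell=0$.

We recall why (i) of Lemma \ref{ssc} holds. In the regular case there are asymptotically $(nd(d-1))^\ell/(2\ell)$ possible $\ell$-cycles, each present with probability asymptotic to $(dn)^{-\ell}$. For lifts, each of the $\tr W^\ell$ closed non-backtracking walks has asymptotically $n^\ell$ possible lifts to a rooted directed cycle, each present with probability asymptotic to $n^{-\ell}$. These counts multiply over disjoint cycles. A union of distinct intersecting cycles has more edges than vertices and contributes $O(1/n)$. So the joint factorial moments converge to $\prod_\ell\mu_\ell^{j_\ell}$.

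Now weight the law of the graph by $Y/\E Y$. By symmetry this amounts to fixing a colouring with counts $a$ and conditioning on the edge counts $N$. A bounded set of compatible edges then has probability zero if one of them is monochromatic. Otherwise its probability is multiplied by $(1+o(1))k/r$ for each edge. Along a uniformly chosen possible cycle the colours are asymptotically independent and uniform. So the contribution of each $\ell$-cycle is multiplied by
$$\tr B^\ell=1+\delta_\ell,\qquad\delta_\ell=r(-1/r)^\ell ,$$
and intersecting cycles remain negligible. This proves (ii).

We have $\delta_\ell^2=r^2t^\ell$ and $\mu_\ell=O((d-1)^\ell)$. By (\ref{ks}) the series $\sum_\ell\mu_\ell\delta_\ell^2$ converges. Its sum is $-\frac{r^2}2\ln(1-(d-1)t)$ in the regular case and $-\frac{r^2}2\ln\det(\mathrm{Id}-tW)$ for lifts. Comparing with (\ref{limr}) and (\ref{liml}) we obtain (iii).

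Only $\ell=1$ has $\delta_\ell=-1$. So Lemma \ref{ssc} gives $Y>0$ w.h.p. for lifts, and w.h.p. given $X_1=0$ in the pairing model. The event $X_1=X_2=0$ has probability bounded away from zero by (i). Hence $G_{n,d}$ is $k$-colourable w.h.p.
\end{proof}

\begin{rk}\label{sharp}
Let $d>d_k$, and let $F$ be given by (\ref{ext}). All entries of $F$ are positive. By part 1 of Lemma \ref{llt}, the expansion of (\ref{m2r}) contains a table $T=mF+O(1)$. For this term
$$\Psi=\Big(d-1-\frac dp\Big)D(F_1)+o(1)=\Big(\frac d{d_k}-1\Big)D(F_1)+o(1).$$
Thus $\E Y^2/(\E Y)^2$ is exponentially large. The same table can be used on every edge of a $d$-regular graph $H$, with the same conclusion for $H_n$.
\end{rk}

\begin{proof}[Proof of Corollary \ref{c1}]
We first recall that for any $k\geq2$ the graph $G$ is w.h.p. not $k$-colourable if $d>u_k$. For $G_{n,d}$ this is the bound of Molloy and Reed, see \cite[Theorem 1.3]{SW}. For lifts it is in \cite{NP}, and we include the short argument.

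Write the colour frequencies in the fibre over $v$ as $1/k+y_v$, where $y_v\in\mathbb R^k$ has sum zero. By Pinsker's inequality, at most $\exp(n\ln k-n|y_v|^2)$ colourings of the fibre have these frequencies. By Stirling's formula and Jensen's inequality, the matching over $vw$ is properly coloured with probability at most
$$n^{O(1)}\Big(1-\frac1k-y_v\cdot y_w\Big)^n\leq n^{O(1)}\Big(1-\frac1k\Big)^n\exp\Big(-\frac{kn}{k-1}\,y_v\cdot y_w\Big).$$
In a complete graph $-\sum_{vw\in L}y_v\cdot y_w\leq\frac12\sum_v|y_v|^2$. So the expected number of proper colourings is at most $n^{O(1)}\big(k(1-1/k)^{d/2}\big)^{(d+1)n}$, which tends to zero if $d>u_k$.

Now let $k$ be as in the statement. Since $u_2=2$, we have $d>u_{k-1}$, and so $\chi(G)\geq k$ w.h.p. Part 1 follows from Theorem \ref{main}.

For part 2 we use the inequalities $\sqrt{xy}<(x-y)/\ln(x/y)<(x+y)/2$ for $x>y>0$, and $\sqrt c>r-\frac12$. They give
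$$u_k<(2k-1)\ln k,\qquad d_k>\frac{2r\sqrt c}{r-1}\ln r>\Big(2k-1+\frac1{k-2}\Big)\ln r .$$
In particular $d\leq u_k<d_{k+1}$, so $\chi(G)\leq k+1$ w.h.p. by Theorem \ref{main}. Moreover
$$u_k-d_k<\frac{2k-1}{\sqrt{kr}}-\frac{\ln r}{k-2}\leq2+\frac1{4kr}-\frac{\ln r}{k-2}<2 . \qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Since $2^6<3^4$, we have $4<d_3$, and $H_n$ is $3$-colourable w.h.p. by Theorem \ref{main}. Let $C$ be an odd cycle of $H$. Composing the matchings along $C$ gives a uniformly random permutation of one fibre. If $H_n$ is bipartite, then all cycles of this permutation have even length. This event has probability $O(n^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D. Achlioptas, C. Moore, The chromatic number of random regular graphs, \emph{Proc. RANDOM 2004}, 219--228.

\bibitem{AN} D. Achlioptas, A. Naor, The two possible values of the chromatic number of a random graph, \emph{Ann. of Math.} \textbf{162} (2005).

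\bibitem{ALM} A. Amit, N. Linial, J. Matou\v{s}ek, Random lifts of graphs: independence and chromatic number, \emph{Random Structures Algorithms} \textbf{20} (2002), 1--22.

\bibitem{ACG} P. Ayre, A. Coja-Oghlan, C. Greenhill, Lower bounds on the chromatic number of random graphs, \emph{Combinatorica} \textbf{42} (2022).

\bibitem{BBS} \'A. Backhausz, C. Bordenave, B. Szegedy, Typicality and entropy of processes on infinite trees, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58} (2022).

\bibitem{Ba} H. Bass, The Ihara--Selberg zeta function of a tree lattice, \emph{Internat. J. Math.} \textbf{3} (1992), 717--797.

\bibitem{CEH} A. Coja-Oghlan, C. Efthymiou, S. Hetterich, On the chromatic number of random regular graphs, \emph{J. Combin. Theory Ser. B} \textbf{116} (2016); arXiv:1308.4287.

\bibitem{CV} A. Coja-Oghlan, D. Vilenchik, Chasing the $k$-colorability threshold, \emph{Proc. FOCS 2013}, 380--389; arXiv:1304.1063.

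\bibitem{DMO} V. Dani, C. Moore, A. Olson, Tight bounds on the threshold for permuted $k$-colorability, \emph{Proc. RANDOM 2012}.

\bibitem{DMSS} A. Dembo, A. Montanari, A. Sly, N. Sun, The replica symmetric solution for Potts models on $d$-regular graphs, \emph{Comm. Math. Phys.} \textbf{327} (2014), 551--575.

\bibitem{Di} J. D\'iaz, A. Kaporis, G. Kemkes, L. Kirousis, X. P\'erez, N. Wormald, On the chromatic number of a random 5-regular graph, \emph{J. Graph Theory} \textbf{61} (2009), 157--191.

\bibitem{FT} B. Farzad, D. O. Theis, Random lifts of $K_5\setminus e$ are 3-colorable, \emph{SIAM J. Discrete Math.} \textbf{26} (2012).

\bibitem{GSV} A. Galanis, D. \v{S}tefankovi\v{c}, E. Vigoda, Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region, \emph{J. ACM} \textbf{62} (2015); arXiv:1305.2902.

\bibitem{GSVY} A. Galanis, D. \v{S}tefankovi\v{c}, E. Vigoda, L. Yang, Ferromagnetic Potts model: refined \#BIS-hardness and related results, \emph{SIAM J. Comput.} \textbf{45} (2016); arXiv:1311.4839.

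\bibitem{GJR} C. Greenhill, S. Janson, A. Ruci\'nski, On the number of perfect matchings in random lifts, \emph{Combin. Probab. Comput.} \textbf{19} (2010), 791--817.

\bibitem{Ja} S. Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} \textbf{4} (1995), 369--405.

\bibitem{KPW} G. Kemkes, X. P\'erez-Gim\'enez, N. Wormald, On the chromatic number of random $d$-regular graphs, \emph{Adv. Math.} \textbf{223} (2010), 300--328; arXiv:0812.2937.

\bibitem{KRK} C. K\"ulske, U. A. Rozikov, R. M. Khakimov, Description of the translation-invariant splitting Gibbs measures for the Potts model on a Cayley tree, \emph{J. Stat. Phys.} \textbf{156} (2014), 189--200.

\bibitem{NP} JD Nir, X. P\'erez-Gim\'enez, The chromatic number of random lifts of complete graphs, arXiv preprint (2021).

\bibitem{SW4} L. Shi, N. Wormald, Colouring random 4-regular graphs, \emph{Combin. Probab. Comput.} \textbf{16} (2007), 309--344.

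\bibitem{SW} L. Shi, N. Wormald, Colouring random regular graphs, \emph{Combin. Probab. Comput.} \textbf{16} (2007), 459--494.

\bibitem{Wo} N. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics, 1999}, Cambridge Univ. Press, 239--298.

\end{thebibliography}
\end{document}
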